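\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\V{\mathbb V}
\def\W{\mathbb W}
\def\LL{\mathbb L}
\def\Sym{\mathfrak S}
\def\M{\mathfrak M}
\def\s{\mathfrak s}
\def\TT{\mathsf T}
\def\one{\mathbf 1}

\begin{document}

\title{Unitary spectral theory of coloured vertex models\\ with finitely and infinitely many paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the algebraic Plancherel theorem of Borodin and Wheeler for coloured stochastic vertex models to a spectral resolution in Hilbert space, and extend it to infinitely many paths.
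\begin{enumerate}
\item For $n$ paths we find the Plancherel measure and the spectral multiplicities, for all column parameters in the unit disc that give nonnegative norms. Arbitrary mixtures of finite spins are included.
\item The eigenfunctions are complete if and only if the column parameters violate the Blaschke condition on both half-lines.
\item When every site of $\Z$ carries its own colour, we prove a Peter--Weyl theorem for the two-sided Mallows measure. The formal degrees are principally specialized Schur functions.
\item This diagonalizes the infinite coloured stochastic six-vertex model and ASEP in Mallows equilibrium.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
Borodin and Wheeler \cite{BW1} diagonalized the transfer-matrix of the coloured higher spin vertex model by rational functions $f_\mu$, $\mu\in\Z^n$. Their Plancherel theorem \cite[Theorem 9.4.1]{BW1} is a bijection between finitely supported functions on $\Z^n$ and a space of Laurent polynomials, inverted by a nested contour integral. It extends the colour-blind results of \cite{BCPS,BP}, and the biorthogonality behind it persists for inhomogeneous columns \cite{BW2}.

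That theorem has three limitations. It involves no Hilbert space, so it does not say which eigenfunctions make up the spectrum. At finite spin $s^2=q^{-N}$ with $N<n$, which includes the six-vertex model and the ASEP, its contours are pinched and some $f_\mu$ vanish. Finally, the number of paths is finite, whereas the step initial condition has infinitely many. We remove all three.

\smallskip\noindent$\bullet$\quad
Theorem \ref{A} is a unitary Plancherel theorem for $n$ paths and inhomogeneous columns, with a necessary and sufficient condition for completeness. The main observation is that one Hardy-type space, depending only on $q$ and $n$, contains the $f_\mu$ as an orthogonal system for all column parameters at once. The scalar product can therefore be computed at $s=0$, where no pinching occurs.

\smallskip\noindent$\bullet$\quad
Theorem \ref{B} is a Plancherel theorem for infinitely many paths and colours. Together with Theorem \ref{A}, it gives the whole spectrum of the infinite system (Corollary \ref{Cor}).

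\smallskip
Let us mention the closest earlier work. Unitary Plancherel formulas with bound states go back to Babbitt--Gutkin \cite{BG} for the spin-$\frac12$ XXZ chain, Heckman--Opdam \cite{HO} for the delta gas, and Opdam \cite{O} for affine Hecke algebras. The determinantal measure on strings appears in \cite{BC,BCPS}. For $q<1$, the orthogonality in Theorem \ref{A} is a Hermitian rewriting of \cite{BW1,BW2}, and for $n=1$ the theorem is the classical one of Malmquist and Takenaka.

The two-sided Mallows measure is due to Gnedin--Olshanski \cite{GO}, who asked what role it might play in harmonic analysis. Fourier analysis on finite Hecke algebras was applied to Mallows measures by Diaconis--Ram \cite{DR}; see also \cite{Bu}. The colour-blind relatives of Theorem \ref{B} are Neretin's decomposition of $L^2$ on a semi-infinite Grassmannian \cite{N} and the domain-wall Bethe states of \cite{ORR}. The value of the spectral gap in Corollary \ref{Cor} is familiar from \cite{KN,LL}.

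\subsection{The model}
Fix $n\ge1$ and $q>0$, $q\ne1$. Let $\D$ and $\T$ be the open unit disc and the unit circle, and let $\N=\{0,1,\dots\}$. Column $j\in\Z$ carries a parameter $a_j\in\D$, and
\[
b_j(x)=\frac{x-a_j}{1-\bar a_jx}.
\]
A bar always denotes complex conjugation.

There is at most one path of each colour $1,\dots,n$. A vertical edge carries a set of colours, and a horizontal edge carries one colour or $0$. In a row of rightward travel, the vertex with bottom $I$, top $K$, left $c$ and right $d$ has weight $L_x(I,c;K,d)$. It vanishes unless paths are conserved. Its mirror image, with bottom $K$, top $I$, left $c$ and right $d$, occurs in rows of leftward travel and has weight $M_y$. Put $J=I\cap K$, and write $J_{>c}$ and $J_{<c}$ for the numbers of elements of $J$ above and below $c$. In a column with parameter $a$ the weights are
\begin{equation}\label{table}
\begin{array}{c|c|c}
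&(1-\bar ax)L_x&(1-ay)M_y\\\hline
c=d=0&1-\bar axq^{|J|}&q^{-|J|}-ay\\
c=d>0&(x-a)q^{J_{>d}}&(y-\bar a)q^{-J_{>c}}\\
0=c<d&x(1-q)q^{J_{>d}}&y(|a|^2-q^{-|J|})\\
0<c<d&x(1-q)q^{J_{>d}}&y(q^{-1}-1)q^{-J_{>c}}\\
c>d=0&1-|a|^2q^{|J|}&(1-q^{-1})q^{-J_{>c}}\\
c>d>0&a(1-q)q^{J_{>d}}&\bar a(q^{-1}-1)q^{-J_{>c}}
\end{array}
\end{equation}
For real $a=s$ these are the weights of \cite{BW1}. For $a=s\bar\xi$ with $|\xi|=1$ they equal $\xi^{-\one_{d>0}}L_{\xi x,q,s}$ and $\xi^{\one_{d>0}}M_{y/\xi,q,s}$ in the notation used there.

A state $\mu\in\Z^n$ places colour $c$ at site $\mu_c$. Let $m_j(\mu)$ be the number of paths at site $j$, and set
\[
w(\mu)=q^{\iota(\mu)}\prod_j(|a_j|^2;q)_{m_j(\mu)},\qquad \iota(\mu)=\#\{c<d:\mu_c>\mu_d\}.
\]
We call $(a_j)$ \emph{admissible} if $w\ge0$. For $q<1$ this is no restriction. For $q>1$ it means that each column either has $|a_j|^2<q^{1-n}$ or has finite spin, $|a_j|^2=q^{-N_j}$ with $N_j\in\{1,2,\dots\}$. A state is \emph{allowed} if $w(\mu)>0$. The space $\ell^2(w)$ consists of functions on allowed states, with $\|\alpha\|^2=\sum|\alpha(\mu)|^2w(\mu)$. We assume admissibility throughout; Remark \ref{sharp} explains why it is forced.

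\subsection{The transfer-matrix and the functions $f_\mu$}
The entry $G_{\mu/\nu}(y)$ of the transfer-matrix $G(y)$ is the weight of one row of $M_y$-vertices with $\mu$ at the bottom, $\nu$ at the top, and empty ends.

For $\sigma\in\Sym_n$, take $n$ rows of $L$-vertices with spectral parameters $x_1,\dots,x_n$ from bottom to top, on the columns $j\ge-k$ with $k$ large. Colour $\sigma(i)$ enters row $i$ from the left, colour $c$ exits at the top of column $\mu_c$, and all other boundary edges are empty. Let $f^\sigma_\mu(x)$ be this partition function divided by
\[
\Theta_k(x)=\prod_{i=1}^n\prod_{j=-k}^{-1}b_j(x_i).
\]
The result does not depend on $k$. The function $f_\mu=f_\mu^{\rm id}$ is the non-symmetric spin Hall--Littlewood function. We regard $\vec f_\mu=(f^\sigma_\mu)_\sigma$ as taking values in $E=\mathbb C^{\Sym_n}$, with scalar product
\[
(v,v')=\sum_\sigma q^{\binom n2-\ell(\sigma)}v^\sigma\,\overline{v'^\sigma},
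\]
where $\ell(\sigma)$ is the number of inversions.

\subsection{Plancherel theory}
For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$ and $u\in\mathbb C^r$, let $u\circ\lambda\in\mathbb C^n$ be the concatenation of the \emph{strings}
\[
\big(q^{(\lambda_i-1)/2}u_i,\ q^{(\lambda_i-3)/2}u_i,\ \dots,\ q^{(1-\lambda_i)/2}u_i\big),\qquad1\le i\le r.
\]
Let $\Omega_\lambda\subset\T^r$ be the set where $0\le\arg u_i<\arg u_{i+1}<2\pi$ whenever $\lambda_i=\lambda_{i+1}$, and let $du$ be Haar probability measure on $\T^r$. Let $E_\lambda\subset E$ consist of the $v$ with $v^{\sigma\tau}=v^\sigma$ for all $\tau$ in the Young subgroup $\Sym_\lambda$. Its dimension is $n!/\prod\lambda_i!$. Define
\begin{align*}
\rho_{(1^n)}(u)&=\prod_{i<j}\Big|\frac{u_i-u_j}{u_i-qu_j}\Big|^2,\qquad\rho_\lambda=0\ \text{ for }\lambda\ne(1^n),&&\text{if }q<1,\\
\rho_\lambda(u)&=\frac{(q-1)^n}{q^{n(n+1)/2}}\det\Big[\frac1{1-q^{-(\lambda_i+\lambda_j)/2}u_i\bar u_j}\Big]_{i,j=1}^r,&&\text{if }q>1,
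\end{align*}
and
\[
\LL_n=\bigoplus_{\lambda\vdash n}L^2(\Omega_\lambda,\rho_\lambda\,du;E_\lambda).
\]
This Hilbert space does not depend on the $a_j$. We identify $\vec f_\mu$ with the collection of rational functions $u\mapsto\vec f_\mu(u\circ\lambda)$.

\begin{thm}[Theorems \ref{orth} and \ref{planch} below]\label{A}
Let $(a_j)_{j\in\Z}$ be admissible.
\begin{enumerate}
\item[(i)] One has $\langle\vec f_\mu,\vec f_\nu\rangle_{\LL_n}=w(\mu)\one_{\mu=\nu}$. Thus $\mathfrak U\alpha=\sum_\mu\alpha(\mu)\vec f_\mu$ is an isometry $\ell^2(w)\to\LL_n$.
\item[(ii)] $\mathfrak U$ is onto if and only if
\begin{equation}\label{blaschke}
\sum_{j\ge0}(1-|a_j|)=\sum_{j<0}(1-|a_j|)=\infty.
\end{equation}
This condition is automatic when $q>1$ and $n\ge2$.
\item[(iii)] Under \eqref{blaschke}, for every $y\in\D$ the transfer-matrix $G(y)$ is a bounded normal operator on $\ell^2(w)$, and $\mathfrak U$ turns it into multiplication by
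\[
\chi_y=\prod_{i=1}^n\frac{1-qx_iy}{q(1-x_iy)}\bigg|_{x=u\circ\lambda}=q^{-n}\prod_{i=1}^r\frac{1-q^{(1+\lambda_i)/2}u_iy}{1-q^{(1-\lambda_i)/2}u_iy}.
\]
\end{enumerate}
\end{thm}

Sectors with repeated colours are covered by Corollary \ref{sectors}.

\subsection{Infinitely many paths}\label{inf}
Now let $q>1$ and $t=1/q$; the opposite asymmetry is obtained by reflecting the lattice. For a word $\eta$ in an ordered alphabet, let $\eta\s_i$ be the word with $\eta_i$ and $\eta_{i+1}$ exchanged. Define
\[
(P_iF)(\eta)=\begin{cases}F(\eta\s_i),&\eta_i\le\eta_{i+1},\\ tF(\eta\s_i)+(1-t)F(\eta),&\eta_i>\eta_{i+1}.\end{cases}
\]
These Markov operators satisfy the Hecke relations, that is, the braid relations and $(P_i-1)(P_i+t)=0$. The generator of the coloured ASEP and the transfer-matrix of the coloured stochastic six-vertex model (in a frame moving at unit speed) are
\[
\mathcal G=q\sum_i(P_i-1),\qquad\mathcal S(p)=\lim_{L\to\infty}(1-p+pP_L)\cdots(1-p+pP_{-L}),\quad0\le p<1.
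\]
We take $\eta_i=-\pi(i)$ for a bijection $\pi:\Z\to\Z$, so that $\pi={\rm id}$ is the fully coloured step configuration. The two-sided Mallows measure $\M$ of \cite{GO} is the limit of the probability measures proportional to $t^{\ell(\pi)}$ on permutations of $[-L,L]$. Each $P_i$ is self-adjoint on $L^2(\M)$. So is its conjugate $P_i'$ under $\pi\mapsto\pi^{-1}$, which acts on colours.

Let $\mathsf H_n$ be the Hecke algebra with self-adjoint generators $\mathsf p_1,\dots,\mathsf p_{n-1}$ obeying the same relations. Its irreducible unitary modules $\mathsf S^\kappa$ are indexed by partitions $\kappa\vdash n$, with all $\mathsf p_k=1$ on $\mathsf S^{(n)}$. For a unitary module $\mathsf M$, let $\W(\mathsf M)$ be the space of $\mathsf M$-valued functions on sets $X=\{X_1<\dots<X_n\}\subset\Z$, with
\[
\|v\|^2=\sum_Xt^{X_1+\dots+X_n}\|v(X)\|^2.
\]
Here $P_i$ acts on the argument $X$, viewed as a binary word, with one exception: if $X_k=i$ and $X_{k+1}=i+1$, then $(P_iv)(X)=\mathsf p_kv(X)$. Put $\W_\kappa=\W(\mathsf S^\kappa)$ and $\W_\varnothing=\mathbb C$.

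For a reduced word $\pi=\s_{i_1}\cdots\s_{i_m}$ let $D(\pi)=P_{i_m}^{-1}\cdots P_{i_1}^{-1}$. Almost every $\pi$ is a commuting product of permutations of disjoint finite intervals, and $P_i$ acts trivially on two empty sites. Hence $D(\pi)v$ makes sense for almost every $\pi$ and every finitely supported $v\in\W_\kappa$.

\begin{thm}[proved in Section \ref{sec5}]\label{B}
For finitely supported $v,v'\in\W_\kappa$, the function $\pi\mapsto\langle D(\pi)v,v'\rangle$ belongs to $L^2(\M)$. For $F\in L^2(\M)$, the formula
\[
\langle\widehat F_\kappa v,v'\rangle=\int F(\pi)\,\langle D(\pi)v,v'\rangle\,\M(d\pi)
\]
defines a Hilbert--Schmidt operator on $\W_\kappa$, and
\begin{equation}\label{PW}
\int|F|^2\,d\M=\sum_\kappa s_\kappa(t,t^2,t^3,\dots)\,\|\widehat F_\kappa\|_{\rm HS}^2.
\end{equation}
The sum is over all partitions, and $s_\kappa$ is the Schur function. Every family of operators for which this sum is finite comes from some $F$. Moreover, $\widehat{P_iF}=P_i\widehat F$ and $\widehat{P_i'F}=\widehat FP_i$.
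\end{thm}

\begin{cor}[proved in Section \ref{sec6}]\label{Cor}
Put $s=q^{-1/2}$. There is a unitary map $L^2(\M)\to\mathbb C\oplus\bigoplus_{n\ge1}\LL_n\otimes\ell^2$ under which $\mathcal S(p)$ becomes multiplication by $\chi_y/\chi_s$, with $y=s(1-p)/(1-tp)$, and $-\mathcal G$ becomes multiplication by
\begin{equation}\label{energy}
(q-1)\sum_{i=1}^r\frac{1-q^{-\lambda_i}}{|1-q^{-\lambda_i/2}u_i|^2}.
\end{equation}
On the orthogonal complement of the constants, the spectrum of $-\mathcal G$ is purely absolutely continuous and equals $\bigcup_{r\ge1}[r(\sqrt q-1)^2,\,r(\sqrt q+1)^2]$.
\end{cor}

\subsection{A word about scope}
We do not treat column rapidities $\xi_j$ of different moduli, for which the adjointness relation \eqref{adj} is lost. Nor do we treat the translation-invariant stationary measures of the ASEP.

\section{Row operators and exchange relations}

Until Theorem \ref{orth} the columns are indexed by $\N$, and we assume that $\sup_j|a_j|<1$.

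\subsection{Row operators}
For $S\subset\{1,\dots,n\}$, let $\V_S$ be the space $\ell^2(w)$ on allowed states $\mu\in\N^S$. Only the relative order of the colours matters. As in \cite{BW1}, let $\langle\nu|\C_c(x)|\mu\rangle$ be the weight of a row of $L_x$-vertices with bottom $\nu$, top $\mu$ and left end $c$. Let $\langle\mu|\B_c(y)|\nu\rangle$ be the weight of its mirror image, made of $M_y$-vertices. Thus $\B_0(y)=G(y)$. For $c\ge1$, the operator $\C_c$ removes colour $c$ and $\B_c$ adds it.

\begin{prop}\label{bdd}
For $x\in\D$ the operators $\C_c(x)$ are bounded, locally uniformly in $x$. On $\V_S$ one has
\begin{equation}\label{adj}
\B_0(\bar x)=q^{-|S|}\C_0(x)^*,\qquad\B_c(\bar x)=(q-1)q^{-1-S_{>c}}\,\C_c(x)^*\quad(c\ge1,\ c\notin S).
\end{equation}
\end{prop}

\begin{proof}
In orthonormal bases the entries of $\C_c(x)$ are $\langle\nu|\C_c(x)|\mu\rangle\sqrt{w(\nu)/w(\mu)}$. At most $2n$ vertices of the row meet a vertical path, and each contributes a bounded factor. Indeed, the only factor of the square root that may be large is $(1-|a_j|^2q^{|J|})^{-1/2}$, and it occurs at a vertex with $c>d=0$, whose weight compensates it. Every other nonempty vertex has weight $b_j(x)$, and $\sup_j|b_j(x)|<1$. So the entries are at most
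\begin{equation}\label{decay}
C\theta^{m},\qquad m=\textstyle\sum\mu_i-\sum\nu_i,
\end{equation}
for some $\theta<1$. Here $m$ is the number of horizontal steps. A row or column of the matrix has at most $(m+1)^n$ nonzero entries with a given $m$, so Schur's test gives boundedness.

Put $\gamma_m=(|a|^2;q)_m/(q-1)^m$ and $\delta=\one_{d>0}K_{>d}-I_{<c}$. In the six lines of \eqref{table}, the quantity $|K|+\delta$ equals
\[
|J|,\quad2J_{>c},\quad|J|+J_{>d},\quad1+J_{>c}+J_{>d},\quad1+J_{>c},\quad1+J_{>c}+J_{>d}.
\]
Comparing the two columns of the table gives, in every case,
\[
M_{\bar x}=\frac{\gamma_{|I|}}{\gamma_{|K|}}\,q^{-|K|-\delta}\,\overline{L_x}.
\]
The number $\delta$ is the change in $\iota$ when the arrangement ``$c$ to the left of $I$'' is replaced by ``$K$ to the left of $d$''. Along a row with left end $c$, these changes add up to $\iota(\mu)-\iota(\nu)-S_{<c}$. Taking the product over the row proves \eqref{adj}.
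\end{proof}

\begin{rmk}\label{sharp}
The last computation holds for all states with $w\ne0$, whatever the sign of $w$. Nonzero entries of $\C_0$ connect all such states. Hence $w$ is, up to a constant, the only weight that makes the leftward and rightward transfer-matrices adjoint up to a scalar. In this sense admissibility cannot be relaxed.
\end{rmk}

We shall use four identities from \cite[Theorems 3.2.1, 3.2.3, 4.3.1 and Proposition 4.5.1]{BW1}. For spectral parameters in $\D$ and $0\le c<d$, they read
\begin{gather}
(x-qy)\,\C_c(y)\C_d(x)=(x-y)\,\C_d(x)\C_c(y)+(1-q)y\,\C_c(x)\C_d(y),\label{CC}\\
\B_0(y)\C_0(x)-\C_0(x)\B_0(y)=\frac{(1-q)xy}{1-xy}\sum_{k\ge1}\B_k(y)\C_k(x),\label{CB}\\
\sum_\mu f_\mu(x)g^*_\mu(y)=\prod_i\frac1{1-x_iy_i}\prod_{i>j}\frac{1-qx_iy_j}{1-x_iy_j},\label{cauchy}\\
\sum_\mu f_\mu(x)G_{\mu/\nu}(y)=\chi_y(x)f_\nu(x),\label{eigen}
\end{gather}
where $g^*_\mu(y)=q^{n(n+1)/2}(q-1)^{-n}\langle\mu|\B_1(y_1)\cdots\B_n(y_n)|\varnothing\rangle$.

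The proofs in \cite{BW1} apply unchanged to our columns (compare \cite{BW2}), since they have only two inputs. The first is the Yang--Baxter equation \cite[Proposition 2.3.1]{BW1} in each column. It holds with the same $R$-matrices for all $a_j$, because $\xi$ cancels from their arguments and the gauge factors cancel by conservation of paths. The second is that $\prod_{k\le j\le L}b_j(x)\overline{b_j(\bar y)}\to0$ as $L\to\infty$. Forbidden states never intervene, because a vertex with an allowed bottom and a forbidden top has weight $0$.

Let $\omega$ be the longest permutation. By \eqref{adj},
\begin{equation}\label{gstar}
g^*_\mu(\bar y_1,\dots,\bar y_n)=\overline{f^\omega_\mu(y_n,\dots,y_1)}\big/w(\mu).
\end{equation}

\subsection{Vector-valued functions}
The Demazure--Lusztig operators
\[
\widehat T_i=1-\frac{x_i-qx_{i+1}}{x_i-x_{i+1}}(1-\s_i)
\]
satisfy the braid relations and $(\widehat T_i-1)(\widehat T_i+q)=0$. They preserve polynomials and Laurent polynomials, commute with symmetric multipliers, and are continuous on holomorphic functions on $\D^n$. For any function $h$, define $\vec h=(h^\sigma)$ by $h^{\rm id}=h$ and $h^{\sigma\s_i}=\widehat T_ih^\sigma$ when $\sigma(i)<\sigma(i+1)$. By \eqref{CC}, this agrees with the notation $\vec f_\mu$.

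Write $x^\tau=(x_{\tau(1)},\dots,x_{\tau(n)})$. The definition and the quadratic relation give
\begin{equation}\label{R}
\vec h(x^{\s_i})=R_i(x_{i+1}/x_i)\,\vec h(x),\qquad R_i(z)=\frac1{1-qz}\begin{pmatrix}(1-q)z&1-z\\q(1-z)&1-q\end{pmatrix},
\end{equation}
where the matrix acts on each pair of coordinates $(\sigma,\sigma\s_i)$ with $\sigma(i)<\sigma(i+1)$. The $R_i$ satisfy the Yang--Baxter equation, $R_i(z)^*=R_i(\bar z)$ and $R_i(z)R_i(1/z)=1$. In particular they are unitary for $|z|=1$.

\begin{lem}\label{vec}
Let $u\in\T^r$ and $x=u\circ\lambda$, and let $h,h'$ be Laurent polynomials.
\begin{enumerate}
\item[(a)] $\vec h(x)\in E_\lambda$. If the $u_i$ are distinct, every vector of $E_\lambda$ is of this form.
\item[(b)] $\Phi_{h,h'}(z)=(\vec h(z),\vec h'(1/\bar z))$ is a symmetric Laurent polynomial in $z$, and $\Phi_{h,h'}(x)=(\vec h(x),\vec h'(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
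(a) Where $x_i=qx_{i+1}$ one has $\widehat T_ig=g$ for every $g$. This gives the first claim. By induction on $\ell(\sigma)$,
\[
h^\sigma(x)=\prod_{i<j:\,\sigma(i)>\sigma(j)}\frac{x_i-qx_j}{x_i-x_j}\cdot h(x^{\sigma^{-1}})+\big(\text{multiples of }h(x^{\tau^{-1}})\text{ with }\ell(\tau)<\ell(\sigma)\big).
\]
If the $u_i$ are distinct, so are the points $x^\tau$, and the leading coefficient is nonzero whenever $\sigma$ increases on each string. The coordinates $h^\sigma(x)$ for these $\sigma$ can thus be prescribed freely. They parametrize $E_\lambda$.

(b) Symmetry holds on $\T^n$ by unitarity, hence everywhere. The point $1/\bar x$ is $x$ with each string reversed. So $\vec h'(x)$ is obtained from $\vec h'(1/\bar x)$ by applying matrices $R_i(q^k)$ with $k\ge1$ and $\s_i\in\Sym_\lambda$. These are self-adjoint and fix $E_\lambda$ pointwise. They therefore do not change the scalar product with $\vec h(x)$.
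\end{proof}

The next lemma is a form of the duality of Yang--Baxter bases \cite{LLT}. Put $\Delta(x)=\prod_{i<j}\frac{x_i-x_j}{x_i-qx_j}$.

\begin{lem}\label{dual}
Let $x\in\T^n$ have distinct coordinates. There are unit vectors $\varepsilon_\tau\in E$ such that, for every $h$,
\[
\vec h(x)=\sum_{\tau\in\Sym_n}\frac{h(x^\tau)}{\overline{\Delta(x^\tau)}}\,\varepsilon_\tau,\qquad(\vec h(x),\varepsilon_\tau)=h^\omega(x^{\tau\omega}).
\]
\end{lem}

\begin{proof}
Iterating \eqref{R} gives unitary matrices $R_\tau$ with $\vec h(x^\tau)=R_\tau\vec h(x)$. Put $\varepsilon_\tau=R_{\tau\omega}^{-1}e_\omega$, where $e_\omega$ is the coordinate vector, which has norm $1$. The second formula follows at once.

The matrix $R_\pi R_{\tau\omega}^{-1}$ is a product of $\binom n2-\ell(\tau^{-1}\pi)$ factors $R_i$, and each changes the length of an index by at most $1$. Hence $(R_\pi\varepsilon_\tau)^{\rm id}=0$ for $\pi\ne\tau$. For $\pi=\tau$ it is the product of the upper right entries in \eqref{R}, which is $\overline{\Delta(x^\tau)}$. So the $\varepsilon_\tau$ form a basis. The first formula now follows from $(R_\pi\vec h(x))^{\rm id}=h(x^\pi)$.
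\end{proof}

\section{Orthogonality}

\subsection{The measure on strings}
For a symmetric Laurent polynomial $\Phi$, put
\[
\Lambda_q(\Phi)=\sum_{\lambda\vdash n}\int_{\Omega_\lambda}\Phi(u\circ\lambda)\rho_\lambda(u)\,du.
\]
The following is a variant of the string expansions of \cite{BC,BCPS}. We prove it without residues.

\begin{prop}\label{string}
There is a single rational function of $q^{1/2}$ that equals $\Lambda_q(\Phi)$ both for $q<1$ and for $q>1$.
\end{prop}

\begin{proof}
By polarization we may take $\Phi=\prod_i\phi(x_i)$, where $\phi=\sum\phi_kx^k$ is a Laurent polynomial. Consider the banded matrix $A_{kl}=q^{(k+l+1)/2}\phi_{k-l}$ on $\Z$. Matrix multiplication gives
\begin{equation}\label{Am}
(A^m)_{kl}=\int_\T\prod_{i=1}^m\phi\big(q^{(m+1)/2-i}u\big)\,\overline{\psi_k(m,u)}\,\psi_l(m,u)\,du,\qquad\psi_k(m,u)=q^{m(2k+1)/4}u^k.
\end{equation}
Subscripts will denote principal submatrices, and $z$ is a formal variable. Jacobi's identity for complementary minors says that
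\begin{equation}\label{jacobi}
\det(1+zA_{[0,L)})=\det(1+zA_{[-L,L)})\cdot\det\big[(1+zA_{[-L,L)})^{-1}\big]_{[-L,0)}.
\end{equation}

Take logarithms and extract the coefficient of $z^m$. Each of the three terms becomes a sum over closed walks with $m$ bounded steps. There are finitely many shapes of such walks, and translating a walk by $1$ multiplies its weight by $q^m$. For large $L$, summing the geometric series puts the three terms in the forms
\[
r_++c_1q^{mL},\qquad c_2q^{mL}+c_3q^{-mL},\qquad r_-+c_4q^{-mL}.
\]
The coefficients are rational in $q^{1/2}$ and independent of $L$. Hence $r_+=r_-$. It follows that the limit of the first determinant in \eqref{jacobi} for $q<1$ and the limit of the third for $q>1$ have the same rational functions as coefficients.

These limits are $\det(1+zA_{\N})$ and $\det\big(1+\sum_{m\ge1}(-z)^m(A^m)_{\Z_{<0}}\big)$. By \eqref{Am} they have Fredholm expansions with the kernels
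\[
\sum_{k\ge0}\psi_k(1,u)\overline{\psi_k(1,u')}=\frac{q^{1/2}}{1-qu\bar u'},\qquad\sum_{k<0}\psi_k(m,u)\overline{\psi_k(m',u')}=\frac{q^{-(m+m')/4}\,\bar uu'}{1-q^{-(m+m')/2}\bar uu'}.
\]
For $q<1$, Cauchy's determinant gives $\det[1/(1-qu_i\bar u_j)]=q^{\binom n2}(1-q)^{-n}\rho_{(1^n)}$. In both cases, therefore, the coefficient of $z^n$ is $q^{n^2/2}(1-q)^{-n}\Lambda_q(\Phi)$.
\end{proof}

\subsection{The polynomial case}

\begin{prop}\label{poly}
Let all $a_j=0$. Then the $f_\mu$, $\mu\in\N^n$, form a basis of $\mathbb C[x_1,\dots,x_n]$, and $\langle\vec f_\mu,\vec f_\nu\rangle_{\LL_n}=w(\mu)\one_{\mu=\nu}$.
\end{prop}

\begin{proof}
First let $q<1$. The orthogonality of non-symmetric Hall--Littlewood polynomials, which is the case $s=0$ of \cite[Theorem 8.2.1]{BW1}, states that $\int_{\T^n}\Delta(x)f_\mu(x)g^*_\nu(\bar x)\,dx=\one_{\mu=\nu}$. By Lemma \ref{dual},
\[
|\Delta(x)|^2(\vec f_\mu(x),\vec f_\nu(x))=\sum_\tau\Delta(x^\tau)f_\mu(x^\tau)\overline{f^\omega_\nu(x^{\tau\omega})}.
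\]
Integrating over $\Omega_{(1^n)}$ and using \eqref{gstar} gives the scalar product.

For every $q$, Lemma \ref{vec}(b) shows that the scalar product equals $\Lambda_q(\Phi_{f_\mu,f_\nu})$. The coefficients of $\Phi_{f_\mu,f_\nu}$ are polynomials in $q$. So Proposition \ref{string} extends the formula to $q>1$.

Finally, the $k^n$ polynomials $f_\mu$ with $\mu\in[0,k)^n$ are independent and have degree less than $k$ in each variable. They therefore span all such polynomials.
\end{proof}

\subsection{A Hardy space}
We return to general columns. By Proposition \ref{bdd}, the formula
\[
(U\alpha)(x)=\langle\varnothing|\C_1(x_1)\cdots\C_n(x_n)\alpha=\sum_\mu\alpha(\mu)f_\mu(x)
\]
maps $\V_{\{1,\dots,n\}}$ continuously to holomorphic functions on $\D^n$. Its range, with the quotient norm, is the Hilbert space $\mathcal H_n$ with reproducing kernel $\sum_\mu f_\mu(x)\overline{f_\mu(y)}/w(\mu)$.

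\begin{prop}\label{hardy}
The Hilbert space $\mathcal H_n$ does not depend on $(a_j)$. Polynomials are dense in it, and $h\mapsto\vec h$ extends from them to an isometry $\mathfrak r:\mathcal H_n\to\LL_n$. Moreover:
\begin{enumerate}
\item[(a)] if $h\in\mathcal H_n$ is rational, then $\mathfrak rh$ is given by the rational functions $\vec h(u\circ\lambda)$;
\item[(b)] for every $h\in\mathcal H_n$, the function $h(q^{n-1}y,\dots,qy,y)$ continues holomorphically from small $y$ to the disc $|y|<\min(1,q^{(1-n)/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{cauchy} and \eqref{gstar}, the sum $\sum_\mu f_\mu(x)\overline{f^\omega_\mu(y)}/w(\mu)$ does not depend on $(a_j)$. Since $f_\mu$ is obtained from $f^\omega_\mu$ by a fixed product of operators $\widehat T_i^{-1}$, neither does the reproducing kernel. When all $a_j=0$, the $f_\mu$ are homogeneous and independent, so $U$ is injective. Proposition \ref{poly} then gives the density of polynomials and the isometry $\mathfrak r$.

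Let polynomials $h_k$ converge to $h$ in $\mathcal H_n$, and suppose that $\rho_\lambda\ne0$. By Cauchy's determinant, $\rho_\lambda$ is $|V_\lambda|^2$ times a positive continuous function, where
\[
V_\lambda=\prod_{i<j}(q^{-\lambda_i/2}u_i-q^{-\lambda_j/2}u_j).
\]
By Lemma \ref{vec}(b), for a polynomial $g$ the integrals of $\|\vec g(u\circ\lambda)\|^2\rho_\lambda$ over $\Omega_\lambda$ and over $\T^r$ differ by a constant factor. Hence $V_\lambda\vec h_k(u\circ\lambda)$ converges in the classical Hardy space $H^2(\D^r;E)$.

Near $u=0$ the limit equals $V_\lambda\vec h(u\circ\lambda)$, because $\vec h_k\to\vec h$ locally uniformly in $\D^n$. Its radial limits on $\Omega_\lambda$ equal $V_\lambda\,\mathfrak rh$ almost everywhere. This proves (a). For $q>1$, the case $\lambda=(n)$ proves (b). For $q<1$, (b) is trivial.
\end{proof}

\subsection{Orthogonality for arbitrary columns}

\begin{prop}\label{inj}
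If $a_j=0$ for all $j\ge k$, then $U$ is injective.
\end{prop}

\begin{proof}
Call $\alpha\in\V_S$, $S\ne\varnothing$, \emph{singular} if $\C_c(x)\alpha=0$ for all $c\in S$ and $x\in\D$. It suffices to show that singular vectors vanish. Indeed, $U\alpha=0$ implies $\langle\varnothing|\C_{\sigma(1)}(x_1)\cdots\C_{\sigma(n)}(x_n)\alpha=0$ for all $\sigma$, and the operators can then be removed one at a time from the left.

We use induction on $k$, simultaneously for all $S$. The case $k=0$ holds because $U$ is then injective. Suppose that $k>0$ and that $\alpha\ne0$ is singular. After relabelling we may assume that $S=\{1,\dots,n\}$. Write $\alpha=\sum_K|K\rangle\otimes\alpha_K$, where $K$ is the content of column $0$. Primes will refer to the lattice of columns $j\ge1$.

\medskip\noindent\underline{Step 1: $\alpha(0,\dots,0)\ne0$.}
Let $m$ be the largest $|K|$ with $\alpha_K\ne0$, and suppose that $m<n$. Take $Q\subset S$ with $|Q|=m+1$, and $c\in Q$. The component of $\C_c(x)\alpha$ with $Q\setminus c$ in column $0$ is
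\[
\sum_{d\in Q}L_x(Q\setminus c,c;Q\setminus d,d)\,\C'_d(x)\alpha_{Q\setminus d}=0.
\]
Multiplied by $1-\bar a_0x$, the matrix of this system has degree one in $x$. By \eqref{table}, its leading coefficient is triangular with nonzero diagonal. So the matrix is invertible for generic $x$, and every $\alpha_K$ with $|K|=m$ is singular. These vectors vanish by the inductive hypothesis, a contradiction.

Thus $m=n$. In particular $(0,\dots,0)$ is allowed, so $|a_0|^2q^i<1$ for $0\le i<n$.

\medskip\noindent\underline{Step 2: evaluation on one string.}
Put $h_K=U(|K\rangle\otimes\alpha_K)$, so that $\sum_Kh_K=0$. Restrict to $x=(q^{n-1}y,\dots,qy,y)$ with $y$ small. On this line, \eqref{CC} shows that $\C_{d_1}(x_1)\cdots\C_{d_n}(x_n)$ is unchanged when the indices $d_i$ are permuted, zero indices included.

For $K\ne S$, choose $\sigma$ with $\sigma(n)\notin K$, and put $n'=n-|K|$. Splitting off column $0$ gives
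\[
h_K=h^\sigma_K=\sum_dW_d(y)\,\langle\varnothing|\C'_{d_1}(x_1)\cdots\C'_{d_n}(x_n)\alpha_K=\Big(\sum_dW_d(y)\Big)\cdot(U'\alpha_K)(q^{n'-1}y,\dots,y).
\]
Here $W_d$ is the weight of column $0$ with right edges $d_1,\dots,d_n$. In the last step we moved the zero indices to the front and used $\langle\varnothing|\C'_0=\langle\varnothing|$.

By Step 1 and Proposition \ref{hardy}(b), both factors continue holomorphically to a disc about $0$ that contains $a_0$. Since $\sigma(n)\notin K$, colour $\sigma(n)$ passes straight through the top vertex of column $0$. Hence each $W_d$ contains the factor $y-a_0$, and the continuation of $h_K$ vanishes at $y=a_0$. The remaining term is
\[
h_S=\alpha(0,\dots,0)\,\frac{(|a_0|^2;q)_n}{(\bar a_0y;q)_n}.
\]
At $y=a_0$ it equals $\alpha(0,\dots,0)\ne0$. This contradicts $\sum_Kh_K=0$.
\end{proof}

\begin{thm}\label{orth}
For every admissible $(a_j)_{j\in\Z}$, all allowed $\mu,\nu\in\Z^n$ and all $y\in\D$,
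\[
\langle\vec f_\nu,\vec f_\mu\rangle_{\LL_n}=w(\mu)\one_{\mu=\nu},\qquad\langle\chi_y\vec f_\nu,\vec f_\mu\rangle_{\LL_n}=w(\mu)G_{\mu/\nu}(y).
\]
\end{thm}

\begin{proof}
We have $\overline{b_j(x)}=1/b_j(1/\bar x)$, and the map $x\mapsto1/\bar x$ permutes the coordinates of $u\circ\lambda$. Hence $|\Theta_k(u\circ\lambda)|=1$ almost everywhere, and by moving the origin we may assume that $\mu,\nu\in\N^n$. The claim involves finitely many $a_j$, so we may set all the others to $0$. By Proposition \ref{inj}, $U$ is then unitary onto $\mathcal H_n$. Both formulas follow from Proposition \ref{hardy}(a) and \eqref{eigen}.
\end{proof}

This proves Theorem \ref{A}(i), since $\vec f_\mu=0$ for forbidden $\mu$. It also reduces (iii) to (ii), because $\chi_y$ is bounded on each $\Omega_\lambda$.

\section{Plancherel isomorphisms}

\begin{lem}\label{dense}
The functions $\vec h$, with $h$ a Laurent polynomial, are dense in $\LL_n$.
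\end{lem}

\begin{proof}
The multiset $u\circ\lambda$ determines $\lambda$ and $u\in\Omega_\lambda$, because an element of largest modulus is the end of a longest string. On the compact set of these multisets, the symmetric Laurent polynomials separate points and are closed under conjugation. By the Stone--Weierstrass theorem they are dense in the continuous functions.

If $F$ is orthogonal to every $\vec h$, it is orthogonal to $\Phi\vec h$ for every symmetric $\Phi$. Hence, almost everywhere, $(F,\vec h)=0$ for all monomials $h$. Lemma \ref{vec}(a) gives $F=0$.
\end{proof}

\begin{thm}\label{planch}
The range $\mathcal M$ of $\mathfrak U$ equals $\LL_n$ if and only if \eqref{blaschke} holds.
\end{thm}

\begin{proof}
\underline{Case 1: $q>1$ and $n\ge2$.}
Admissibility gives $|a_j|^2\le1/q$, so \eqref{blaschke} holds and we must prove completeness. The previous sections apply to each half-line $j\ge-k$, with constants independent of $k$. Let $\mathcal M_k\subset\mathcal M$ be the image of the functions supported on this half-line. Then $\mathcal M_0=\mathfrak r\mathcal H_n$ contains $\vec h$ for every polynomial $h$. By \eqref{eigen}, multiplication by $\chi_y$ preserves $\mathcal M_k$ and acts there as the operator $\B_0(y)$ of the half-line.

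Let $\alpha$ be finitely supported, and let $F=\mathfrak U\alpha$. Since $\|\bar\chi_yF\|=\|\chi_yF\|$, equations \eqref{adj} and \eqref{CB} give, for large $k$,
\[
\operatorname{dist}(\bar\chi_yF,\mathcal M_k)^2=\|\B_0(y)\alpha\|^2-\|\B_0(y)^*\alpha\|^2\le C\sum_{c\ge1}\|\C_c(\bar y)\alpha\|^2.
\]
In $\C_c(\bar y)\alpha$, the path of colour $c$ must travel from column $-k$ to the support of $\alpha$. By \eqref{decay}, the right side tends to $0$ as $k\to\infty$. So $\mathcal M$ is invariant under $\bar\chi_y$.

We have $\log(q^n\chi_y)=\sum_{m\ge1}\frac{1-q^m}m\,y^m\sum_ix_i^m$. The Taylor coefficients of $\chi_y$ therefore generate all symmetric polynomials, and $\mathcal M$ is invariant under $\overline{x_1\cdots x_n}=(x_1\cdots x_n)^{-1}$. Thus $\mathcal M$ contains $\vec h$ for every Laurent polynomial $h$, and Lemma \ref{dense} applies.

\medskip\noindent\underline{Case 2: $q<1$ or $n=1$.}
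For $n=1$ neither $\vec f_\mu$ nor $\LL_1$ depends on $q$, so assume that $q<1$. Let $V=\prod_{i<j}(x_i-x_j)$. Keeping only the coordinate $\sigma={\rm id}$ for the lower bound, and using Lemma \ref{dual} for the upper bound, we get
\begin{equation}\label{norms}
C^{-1}\|Vh\|_{L^2(\T^n)}\le\|\vec h\|_{\LL_n}\le C\|h\|_{L^2(\T^n)}.
\end{equation}

Put $B_k^-=\prod_{-k\le j<0}b_j$ and $B_k^+=\prod_{0\le j<k}b_j$. Let $\mathcal R_k$ be the space of functions
\[
\frac{P(x)}{B_k^-(x)\prod_{-k\le j<k}(1-\bar a_jx)},\qquad\deg P<2k.
\]
Every row in the definition of $f_\mu$ contains a vertex with $c>d=0$, whose numerator is constant in $x$. Hence $f_\mu\in\mathcal R_k^{\otimes n}$ for $\mu\in[-k,k)^n$. These $(2k)^n$ functions are orthogonal, so they span $\mathcal R_k^{\otimes n}$.

In $L^2(\T)$ one has $\mathcal R_k=\overline{B_k^-}H^2\ominus B_k^+H^2$. The Malmquist--Takenaka theorem (see \cite{CP}) says that $\bigcup_k(H^2\ominus B_k^+H^2)$ is dense in $H^2$ when $\sum_{j\ge0}(1-|a_j|)=\infty$. Applying it to both half-lines shows that, under \eqref{blaschke}, $\bigcup_k\mathcal R_k$ is dense in $L^2(\T)$. Then \eqref{norms} and Lemma \ref{dense} give $\mathcal M=\LL_n$.

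Suppose instead that one of the series converges, and let $B$ be the corresponding infinite Blaschke product. Then all $\mathcal R_k$ lie in $\bar BH^2$, or all lie in $B\overline{H^2}$. So every $Vf_\mu$ lies in the $n$-th tensor power of a proper closed subspace of $L^2(\T)$, namely $\bar BH^2$ or $x^{n-1}B\overline{H^2}$. If $\mathcal M=\LL_n$, then by \eqref{norms} this tensor power contains $Vh$ for every Laurent polynomial $h$. That is impossible, because such functions are dense in $L^2(\T^n)$.
\end{proof}

The proof of Theorem \ref{A} is complete. Identifying consecutive colours gives the other sectors.

\begin{cor}\label{sectors}
Assume \eqref{blaschke}, and let $\Sym_\beta$ be a Young subgroup. Then $\mathfrak U$ maps the functions that are invariant under permutations of colours from $\Sym_\beta$ onto the $F\in\LL_n$ with $F^{\tau\sigma}=F^\sigma$ for all $\tau\in\Sym_\beta$.
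\end{cor}

\begin{proof}
Put $T_i=\widehat T_i+q-1$. By \cite[Theorems 5.3.1 and 5.4.1]{BW1}, $T_if_\mu$ equals $f_{\s_i\mu}$ if $\mu_i<\mu_{i+1}$, and $qf_\mu$ if $\mu_i=\mu_{i+1}$. Those results are proved before fusion, with arbitrary column rapidities, so they apply here. On the other side, $(T_ih)^\sigma$ equals $h^{\s_i\sigma}+(q-1)h^\sigma$ if $\ell(\s_i\sigma)>\ell(\sigma)$, and $qh^{\s_i\sigma}$ otherwise. Thus $T_i$ acts boundedly on both spaces and commutes with $\mathfrak U$. In both spaces its $q$-eigenspace consists of the $\s_i$-invariant vectors.
\end{proof}

\section{Harmonic analysis for the Mallows measure}\label{sec5}

We use the notation of Section \ref{inf}. Put $\TT_i=tP_i^{-1}=P_i-(1-t)$, and $\TT_\pi=\TT_{i_1}\cdots\TT_{i_m}$ for a reduced word. Then $D(\pi)=t^{-\ell(\pi)}\TT_\pi^*$.

We need three standard facts about finite Hecke algebras \cite{GP}. First, the coefficient $\epsilon$ of the identity element satisfies $\epsilon(\TT_\pi\TT_\sigma^*)=t^{\ell(\pi)}\one_{\pi=\sigma}$. Second, if $I$ is an interval with $m$ sites and $\Sigma_I=\sum_{\pi\in\Sym_I}\TT_\pi$, then $(1-t)^m\Sigma_I/(t;t)_m$ is the orthogonal projection onto the vectors fixed by the $P_i$ inside $I$. Third, the module $\mathsf M^\beta$ of functions on words with $\beta_c$ letters $c$ decomposes as $\bigoplus_\kappa K_{\kappa\beta}\mathsf S^\kappa$, where the $K_{\kappa\beta}$ are the Kostka numbers.

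\subsection{Regeneration events}
For $k\ge1$ and $\sigma\in\Sym_{(-k,k]}$, let $Z_{k,\sigma}$ be the event that $\pi$ preserves $\Z_{\le-k}$ and $\Z_{>k}$ and equals $\sigma$ in between. By \cite[Sections 3--4]{GO}, $\pi$ preserves a given half-line with probability $(t;t)_\infty$. On that event, its right inversion counts on the right half-line are independent geometric variables with parameter $t$. Therefore
\begin{equation}\label{prob}
\M(Z_{k,\sigma})=c_k\,t^{\ell(\sigma)},\qquad c_k=(t;t)_\infty(1-t)^{2k}.
\end{equation}
For $k\le l$, the event $Z_{l,\sigma'}$ is either contained in $Z_{k,\sigma}$ or disjoint from it.

\begin{lem}\label{total}
Almost surely, infinitely many of the events $Z_k=\bigcup_\sigma Z_{k,\sigma}$ occur. For every $k_0$, the indicators of the $Z_{k,\sigma}$ with $k\ge k_0$ span a dense subspace of $L^2(\M)$.
\end{lem}

\begin{proof}
By \eqref{prob}, $\M(Z_k\cap Z_l)=(t;t)_\infty(t;t)_{2k}(t;t)_{l-k}^2$ for $k\le l$. Hence $L^{-1}\sum_{k\le L}\one_{Z_k}$ converges in $L^2$ to the positive constant $(t;t)_\infty^2$. This gives the first claim. Now split a cylinder event according to the first sufficiently large $k$ for which $Z_k$ occurs. Up to a null set, this writes it as a disjoint union of events $Z_{k,\sigma}$.
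\end{proof}

\subsection{A weighted trace}
Let $\W=\bigoplus_\beta\W(\mathsf M^\beta)$, where $\beta=(\beta_1,\beta_2,\dots)$ runs over all finite colour contents. This is a space of functions on the finitely supported words $\zeta:\Z\to\N$. Define
\[
\operatorname{Tr}_tY=\sum_\zeta t^{\sum_i\zeta_i}\,Y(\zeta,\zeta),
\]
where $Y(\zeta,\zeta)$ is a diagonal matrix entry.

Let $\Pi_k$ be the orthogonal projection onto the vectors fixed by all $P_i$ with $|i|>k$. A function is fixed by $P_i$ exactly when it is invariant under $\s_i$. The weight $t^{X_1+\dots+X_n}$ is summable over right half-lines but not over left ones. So the range of $\Pi_k$ has an orthogonal basis of indicators of the following classes of words: $\zeta$ vanishes on $\Z_{\le-k}$, is prescribed on $(-k,k]$, and has a prescribed multiset of nonzero letters on $\Z_{>k}$. In particular $\operatorname{Tr}_t\Pi_k=1/c_k<\infty$.

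The operators $P_i$ and $\Pi_k$ respect the decomposition $\W(\mathsf M^\beta)=\bigoplus K_{\kappa\beta}\W_\kappa$. Also $\sum_\beta K_{\kappa\beta}t^{\sum c\beta_c}=s_\kappa(t,t^2,\dots)$. Hence, for any polynomial $Y$ in the $P_i$,
\begin{equation}\label{schur}
\operatorname{Tr}_t(Y\Pi_k)=\sum_\kappa s_\kappa(t,t^2,\dots)\operatorname{Tr}_{\W_\kappa}(Y\Pi_k).
\end{equation}

The next proof uses the realization of Markov traces by partial traces of $R$-matrices \cite{T}, here with infinitely many colours.

\begin{prop}\label{trace}
For $k\le l$, $\sigma\in\Sym_{(-k,k]}$ and $\sigma'\in\Sym_{(-l,l]}$,
\[
c_kc_l\operatorname{Tr}_t(\TT_{\sigma'}\TT_\sigma^*\Pi_k)=\M(Z_{k,\sigma}\cap Z_{l,\sigma'}).
\]
\end{prop}

\begin{proof}
The diagonal entry of $\TT_i$ at $(\zeta_i,\zeta_{i+1})=(c,d)$ is $0$, $t$ or $t-1$, according as $d<c$, $d=c$ or $d>c$. Since $t^{c+1}+(t-1)\sum_{d>c}t^d=0$, the partial trace of $\TT_i$ over site $i+1$, with weights $(1-t)t^d$, vanishes.

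A permutation of an interval that moves the last site has a reduced word containing the last generator exactly once. So the partial trace of $\TT_\pi$ over the last site is $\TT_\pi$ if $\pi$ fixes that site, and $0$ otherwise. Take $L\ge l$ and $\pi\in\Sym_{(-l,L]}$, and trace out the sites $L,L-1,\dots,-k+1$. On empty sites $\TT_i$ acts as $t$, so
\begin{equation}\label{partial}
(1-t)^{L+k}\sum_{\operatorname{supp}\zeta\subset(-k,L]}t^{\sum\zeta_i}\,\TT_\pi(\zeta,\zeta)=t^{\ell(\pi)}\one_{\pi\in\Sym_{(-l,-k]}}=\epsilon\big(\TT_\pi\Sigma_{(-l,-k]}\big).
\end{equation}

Let $\Pi_{k,L}$ be the projection onto the functions that live on words supported in $(-k,L]$ and are symmetric in the sites of $(k,L]$. On such words it acts as $(1-t)^{L-k}\Sigma_{(k,L]}/(t;t)_{L-k}$. By \eqref{partial} and linearity,
\[
\operatorname{Tr}_t(\TT_{\sigma'}\TT_\sigma^*\Pi_{k,L})=\frac{\epsilon\big(\TT_{\sigma'}\TT_\sigma^*\Sigma_{(k,L]}\Sigma_{(-l,-k]}\big)}{(1-t)^{2k}(t;t)_{L-k}}=\frac{t^{\ell(\sigma')}\,\one_{Z_{l,\sigma'}\subset Z_{k,\sigma}}}{(1-t)^{2k}(t;t)_{L-k}}.
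\]

The operator $\Pi_{k,L}$ is the sum of the projections onto the indicators of the classes described above, truncated to $(-k,L]$. As $L\to\infty$, each of these converges in norm to the projection onto the full indicator. Since $\operatorname{Tr}_t\Pi_k<\infty$, dominated convergence lets us replace $\Pi_{k,L}$ by $\Pi_k$ in the limit. Now use \eqref{prob}.
\end{proof}

\subsection{Irreducibility}

\begin{lem}\label{irr}
The von Neumann algebra $\mathcal A$ generated by the $P_i$ on $\bigoplus_\kappa\W_\kappa$ consists of all bounded operators that preserve each $\W_\kappa$.
\end{lem}

\begin{proof}
The contraction $P_{i-1}P_{i-2}\cdots P_{-L}$ updates the bonds from right to left. Once the right site of the current bond is occupied, the left one is occupied after the update. So site $-L$ ends up empty only if site $i$ starts empty and this hole passes every particle to its left. Each such passage has probability $t$.

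It follows that these contractions converge weakly, as $L\to\infty$, to the operator
\[
(Yv)(X)=\one_{i\notin X}\,t^{\#(X\cap\Z_{<i})}\,v(X'),
\]
where $X'$ is obtained from $X$ by moving each point less than $i$ one step to the right. The map $X\mapsto X'$ is injective on sets with $i\notin X$. Hence the projection onto the closure of the range of $Y$ is multiplication by $\one_{i\notin X}$. This projection belongs to $\mathcal A$.

An operator that commutes with $\mathcal A$ therefore acts separately on each fibre $\bigoplus_{\kappa\vdash|X|}\mathsf S^\kappa$. Commutation with the $P_i$ that move one particle shows that this action depends only on $|X|$. Taking $X=\{1,\dots,n\}$ shows that it commutes with $\mathsf H_n$. By Schur's lemma, the operator is a scalar on each $\W_\kappa$. The bicommutant theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\mathcal P$ be the Hilbert space of families of operators, with squared norm given by the right side of \eqref{PW}. Assign to $\one_{Z_{k,\sigma}}$ the element
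\begin{equation}\label{def}
c_k\TT_\sigma^*\Pi_k\in\mathcal P.
\end{equation}
For $k\le l$ we have $\Pi_k\Pi_l=\Pi_k$. So \eqref{schur} and Proposition \ref{trace} show that this assignment preserves scalar products. By Lemma \ref{total}, it extends to an isometry $F\mapsto\widehat F$ from $L^2(\M)$ into $\mathcal P$.

Let $|i|<k$. If $\sigma(i)<\sigma(i+1)$, then $\TT_i\one_{Z_{k,\sigma}}=\one_{Z_{k,\sigma\s_i}}$ and $\TT_i\TT_\sigma^*=\TT_{\sigma\s_i}^*$. Together with the quadratic relation and Lemma \ref{total}, this gives $\widehat{P_iF}=P_i\widehat F$ for all $F$. Since $P_i$ commutes with $\Pi_k$, the same argument gives $\widehat{P_i'F}=\widehat FP_i$.

The range of the isometry is thus closed and invariant under left and right multiplication by the $P_i$, hence by $\mathcal A$. The projection $\Pi_k$ fixes every vector supported on subsets of $(-k,k]$, so it is nonzero on $\W_\kappa$ once $2k\ge|\kappa|$. By Lemma \ref{irr}, the range contains every finite rank operator on every $\W_\kappa$. It is therefore all of $\mathcal P$.

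It remains to prove the integral formula. Let $v,v'\in\W_\kappa$ be supported on subsets of $(-k_0,k_0]$. The functional $F\mapsto\langle\widehat F_\kappa v,v'\rangle$ is bounded, so it equals $\int F\Psi\,d\M$ for some $\Psi\in L^2(\M)$. By \eqref{prob} and \eqref{def}, for $k\ge k_0$ the average of $\Psi$ over $Z_{k,\sigma}$ is $\langle D(\sigma)v,v'\rangle$. The average over any $Z_{l,\sigma'}\subset Z_{k,\sigma}$ is the same number, because $D(\sigma')v=D(\sigma)v$. By Lemma \ref{total}, $\Psi$ equals this constant almost everywhere on $Z_{k,\sigma}$. Hence $\Psi(\pi)=\langle D(\pi)v,v'\rangle$ almost surely.\qed

\section{Reduction to systems of particles}\label{sec6}

We now prove Corollary \ref{Cor}.

\medskip\noindent\underline{Step 1: passing to finitely many particles.}
The operator $\mathcal S(p)$ and the ASEP semigroup are limits of their versions that use only the bonds $|i|\le L$. On bounded local functions the limits exist pointwise, because idle bonds cut $\Z$ into finite pieces. The approximations are contractions, so they converge strongly on $L^2(\M)$ and weakly on $\W$. By Theorem \ref{B}, the limits act on $\widehat F_\kappa$ by left multiplication.

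Thus $L^2(\M)$ is the sum of $\W_\varnothing$, which corresponds to the constants, and of countably many copies of each other $\W_\kappa$. The space $\W(\mathsf M^{(1^n)})$ contains every $\W_\kappa$ with $\kappa\vdash n$, and no other. Hence, compatibly with both dynamics,
\[
L^2(\M)\cong\mathbb C\oplus\bigoplus_{n\ge1}\W(\mathsf M^{(1^n)})\otimes\ell^2.
\]

\medskip\noindent\underline{Step 2: matching with the vertex model.}
Take all $a_j=s=q^{-1/2}$. The allowed states are those with distinct parts, and $w(\mu)=(1-t)^nq^{\iota(\mu)}$. The space $\W(\mathsf M^{(1^n)})$ has weight $t^{\sum\mu_i}q^{\iota(\mu)}$. So multiplication by $(1-t)^{-n/2}(-s)^{\sum\mu_i}$ maps it unitarily onto $\ell^2(w)$. Transporting $G(y)$ along this map replaces each weight $M_y$ by $(-s)^{-\one_{d>0}}M_y$.

Put $p=(1-y/s)/(1-sy)$, that is, $y=s(1-p)/(1-tp)$. By \eqref{table}, the new weights are the following probabilities. Two different letters that enter a vertex from the bottom and from the right cross with probability $p$ if the right one is larger, and with probability $tp$ otherwise. This is the operator $1-p+pP_i$. A whole row is therefore $\mathcal S(p)$ followed by a unit shift to the left, and the shift itself is the case $y=s$. By Theorem \ref{A}, $\mathcal S(p)$ becomes multiplication by $\chi_y/\chi_s$ on $\LL_n$.

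With finitely many particles $\mathcal G$ is bounded, and $\mathcal G=q\,\partial_p\mathcal S(p)|_{p=0}$ entry by entry. At $p=0$ we have $\partial_p=-(1-t)\,y\partial_y$, and
\[
y\partial_y\log\frac{1-q^{(1+m)/2}uy}{1-q^{(1-m)/2}uy}\bigg|_{y=s}=\frac1{1-s^m\bar u}+\frac{s^mu}{1-s^mu}=\frac{1-s^{2m}}{|1-s^mu|^2}.
\]
This gives \eqref{energy}.

\medskip\noindent\underline{Step 3: the spectrum.}
The function \eqref{energy} is real-analytic and nonconstant on $\T^r$, so the spectrum on each $\LL_n$ is absolutely continuous. The contribution of a string of length $m$ ranges over the interval
\[
(q-1)\Big[\frac{1-s^m}{1+s^m},\frac{1+s^m}{1-s^m}\Big].
\]
These intervals shrink as $m$ grows, and for $m=1$ the interval is $[(\sqrt q-1)^2,(\sqrt q+1)^2]$. Each $\rho_\lambda$ is positive almost everywhere. Hence the partitions with $r$ parts fill exactly $r$ times this interval.\qed

\end{document}
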